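\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}

\begin{document}

\subjclass[2020]{14C30, 14D07, 14E30, 14J42}

\begin{abstract}
H.~Kim proved that the moduli part of a fibration in primitive symplectic varieties is $b$-semi-ample, using the Baily--Borel compactification. We give an elementary proof. The required sections are the Taylor coefficients of one Weierstrass product formed from periods of the symplectic form. They have no common zero because, near each point of the base, a monodromy invariant period is a root of the product. The proof uses no compactification of a period space, no limit mixed Hodge structures and no semi-stable reduction.
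\end{abstract}

\title[The moduli part via a Weierstrass product]{The moduli part of a symplectic fibration via a Weierstrass product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Kodaira's formula for the canonical class of an elliptic surface \cite{Kod} has a counterpart for every lc-trivial fibration $f\colon (X,\Delta)\to Y$ of complex projective varieties (see \cite{Kaw}, \cite{FM}, \cite{Amb}). It reads
$$K_X+\Delta\sim_{\QQ}f^*(K_Y+B_Y+M_Y),$$
where $B_Y$ is defined by log canonical thresholds and $M_Y$ is what remains. On the birational models of $Y$ these remainders form a $b$-divisor $\bM_Y$, the moduli part. Prokhorov and Shokurov conjectured that it is $b$-semi-ample \cite[Conjecture 7.13]{PS}. Fujino \cite{Fuj} had treated fibrations in K3 surfaces and in Abelian varieties, and had asked about symplectic fibers. H.~Kim answered with the following theorem, which we reprove here.

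\begin{theo}[{\cite[Theorem 1.1]{Kim}}]\label{theo:main}
Let $f\colon X\to Y$ be an algebraic fiber space between normal projective varieties whose general fiber is primitive symplectic of dimension $2m$. Then $f\colon(X,\Delta)\to Y$ is an lc-trivial fibration for some vertical divisor $\Delta$. All such $\Delta$ give the same moduli part $\bM_Y$, and $\bM_Y$ is $b$-semi-ample.
\end{theo}

We know of two earlier routes to this statement.
\begin{enumerate}
\item Kim makes $f$ semi-stable in codimension one and identifies the moduli part with a canonically extended Hodge bundle. He passes from $H^{2m}$ to $H^2$ by Schmid's norm estimates, and then applies \cite[Theorem 2.10]{Fuj}. That result rests on the Baily--Borel theorem \cite{BB}, on Borel's extension theorem \cite{Bor}, and on a comparison of automorphic forms with the canonical extension. The effective version of Engel, Filipazzi, Greer, Mauri and Svaldi \cite[\S1.2]{EFGMS} also uses the Baily--Borel compactification.
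\item Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} prove $b$-semi-ampleness whenever $\Delta$ is effective over the generic point, using o-minimal GAGA. Hu, Liu and Shen \cite{HLS} give a proof without o-minimality. Both proofs are inductive and need the variations of mixed Hodge structure on the boundary strata.
\end{enumerate}

Our model is an elliptic fibration, where the Weierstrass $\sigma$-function, a product over the period lattice, has modular forms as its Taylor coefficients. In the symplectic case the periods of the $2$-form need not be discrete in $\CC$. However, the periods of the primitive classes $v$ of \emph{non-negative square} are discrete. Writing $q_v$ for the $m$-th power of the period of $v$, we can therefore form, for large $k$,
$$\prod_v\bigl(1-x\,q_v^{-k}\bigr)=1+\phi_1x+\phi_2x^2+\cdots .$$
A Schwarz lemma shows that $\phi_j$ is a section of $jkM_Y$. At any point of $Y$, a finite index subgroup of the local monodromy fixes one of the classes $v$. The corresponding root of the product survives in the limit, so the $\phi_j$ cannot all vanish at that point.

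We work directly from the definition of $\bM_Y$, and even its descent to a model of $Y$ comes out of the argument. Besides elementary complex analysis, we use resolution of singularities, the Hodge decomposition and Hodge--Riemann relations in a smooth projective family, the quasi-unipotence of local monodromy, and the rationality of meromorphic functions on a projective variety. The argument does not give the effective bound of \cite{EFGMS} or the general theorem of \cite{BFMT}.

Several ingredients have earlier sources. Working with $H^2$ and taking $m$-th powers is the strategy of \cite{Kim}. The $\phi_j$ are polynomials in the sums $\sum_v q_v^{-ik}$. Series of this Poincar\'e--Eisenstein type underlie \cite{BB}, and sums of negative powers of periods over vectors of fixed positive square occur in \cite{Zag} and \cite{Oda}. Monodromy invariant tensors are used to trivialize Hodge bundles near the boundary in \cite{GGR}, \cite{BFMT} and \cite{HLS}. The description of $B_Y$ by fiber integrals is developed in general by D.~Kim \cite{DKim}. Our contribution is to use an invariant root of the product to exclude base points, with no need to compute any boundary value.

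\section{Preliminaries}

\subsection{The canonical bundle formula}
Our conventions are those of \cite[\S2]{Amb} and \cite{Kim}.

\smallskip
\noindent{\bf Notation and terminology.}
\begin{enumerate}
\item By an \emph{algebraic fiber space} we mean a surjective morphism $f\colon X\to Y$ of normal complex projective varieties whose fibers are connected. A prime divisor on $X$ is \emph{horizontal} if it dominates $Y$. A $\QQ$-divisor with no horizontal component is \emph{vertical}.
\item We call $f\colon(X,\Delta)\to Y$ an \emph{lc-trivial fibration} if $K_X+\Delta\sim_\QQ f^*L$ for a $\QQ$-Cartier divisor $L$, the pair is klt over the generic point of $Y$, and $h^0(F',\lceil-\Delta'|_{F'}\rceil)=1$ for the general fiber $F'$ of a crepant log resolution $(X',\Delta')$. Negative coefficients are allowed in $\Delta$.
\item Let $\nu\colon Y'\to Y$ be a birational model, and let $(X',\Delta')$ be a crepant model of $(X,\Delta)$ on which $f$ induces a morphism $f'\colon X'\to Y'$. For a prime divisor $P\subset Y'$, let $t_P$ be the largest $t$ such that $(X',\Delta'+tf'^*P)$ is log canonical over the generic point of $P$. Set
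$$B_{Y'}=\sum_P(1-t_P)P,\qquad M_{Y'}=\nu^*L-K_{Y'}-B_{Y'}.$$
The \emph{moduli part} $\bM_Y$ is the collection of the $M_{Y'}$, taken up to $\QQ$-linear equivalence.
\item The moduli part \emph{descends} to $Y'$ if $M_{Y'}$ is $\QQ$-Cartier and pulls back to $M_{Y''}$ on every higher model $Y''$. It suffices to test smooth projective $Y''$. It is \emph{$b$-semi-ample} if it descends to some $Y'$ on which $M_{Y'}$ is semi-ample.
\end{enumerate}

We need the usual analytic description of $t_P$. We write $|\Theta|^2$ for the measure defined by a form $\Theta$ of top degree.

\begin{lemm}\label{lemm:lct}
In the situation of {\rm(3)}, suppose that $X'$ and $Y'$ are smooth and that $\Delta=-\divi\Theta$ for a rational top form $\Theta$ on $X$. Let $W$ be a small ball around a general point of $P$, and let $s$ be an equation of $P$ there. Then
$$\int_{f'^{-1}(W)}|f'^*s|^{-2t}\,|\Theta|^2<\infty\quad\Longleftrightarrow\quad t<t_P.$$
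\end{lemm}

\begin{proof}
We have $\Delta'=-\divi_{X'}\Theta$. After blowing up $X'$, the components $E$ of $\Delta'$ and $f'^*P$ have simple normal crossings. Those that meet $f'^{-1}(W)$ are the ones that are horizontal or map onto $P$. Each side says that $\ord_E\Theta-t\mult_Ef'^*P>-1$ for all of these $E$.
\end{proof}

\subsection{Primitive symplectic varieties and their periods}\label{subsec:periods}

\begin{defi}
A normal projective variety $F$ is \emph{primitive symplectic} if $H^1(F,\cO_F)=0$ and the holomorphic $2$-forms on $F_{\rm reg}$ are the multiples of one non-degenerate form $\sigma$, which extends holomorphically to a resolution of $F$.
\end{defi}

Holomorphic forms are birational invariants of smooth projective varieties, so $\sigma$ extends to every resolution $\widetilde F$. If $\dim F=2m$, then $\sigma^m$ has no zero on $F_{\rm reg}$. Regular functions on $F_{\rm reg}$ are constant, so
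\begin{equation}\label{eq:forms}
H^{2,0}(\widetilde F)=\CC\sigma,\qquad H^{2m,0}(\widetilde F)=\CC\sigma^m .
\end{equation}

Consider a smooth projective family of such resolutions $\widetilde F_y$ over a connected manifold, with a relatively ample class $H$. The primitive classes in $H^2(\widetilde F_y,\ZZ)/\text{torsion}$ form a local system of lattices $V_y$, with the flat symmetric form $Q(v,v')=\int v\,v'\,H^{2m-2}$. The line $\CC\sigma\subset V_{y,\CC}$ varies holomorphically, and $Q(\sigma,\sigma)=0$. By the Hodge--Riemann relations, the hermitian form $Q(v,\bar v)$ is positive definite on $\CC\sigma\oplus\CC\bar\sigma$ and negative definite on the orthogonal complement $V_y^{1,1}$. Reversing its sign on $V_y^{1,1}$ gives the square of the \emph{Hodge norm} $\norm{\cdot}_y$. We have $|Q(v,v')|\le\norm v_y\norm{v'}_y$, and for real $v$,
\begin{equation}\label{eq:norm}
\norm v_y^2+Q(v,v)=4\norm{v^{0,2}}_y^2=\frac{4\,|Q(v,\sigma)|^2}{Q(\sigma,\bar\sigma)} .
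\end{equation}
Put
$$S_y=\{v\in V_y: v\neq0,\ Q(v,v)\ge0\}.$$
These sets are preserved by parallel transport, and \eqref{eq:norm} gives
\begin{equation}\label{eq:cone}
\tfrac14\norm v_y^2\le\frac{|Q(v,\sigma)|^2}{Q(\sigma,\bar\sigma)}\le\tfrac12\norm v_y^2\qquad\text{for }v\in S_y .
\end{equation}

The next lemma is a weak form of Fujiki's relation \cite{Fjk}.

\begin{lemm}\label{lemm:fujiki}
The positive number $c(y)=Q(\sigma,\bar\sigma)^{-m}\int_{\widetilde F_y}\sigma^m\wedge\bar\sigma^m$ is independent of $y$.
\end{lemm}

\begin{proof}
Let $\mu\colon V_{y,\CC}^{\otimes m}\to H^{2m}(\widetilde F_y,\CC)$ be the cup product. Define a flat endomorphism $A$ of $V_\CC^{\otimes m}$ by $Q^{\otimes m}(A\alpha,\beta)=\int\mu(\alpha)\mu(\beta)$. Take $\alpha=\sigma^{\otimes m}$. As linear forms in $\beta$, both $\int\mu(\alpha)\mu(\beta)$ and $Q^{\otimes m}(\alpha,\beta)$ vanish on every Hodge component except the line $\CC\bar\alpha$. Hence $A\alpha=c(y)\alpha$. The continuous function $c$ thus takes values in the fixed finite set of eigenvalues of $A$.
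\end{proof}

\section{Proof of Theorem \ref{theo:main}}

We denote the unit disc by $\DD$ and the punctured disc by $\DD^*$. We will twice use that a holomorphic function on $(\DD^*)^n$ which is square integrable near the origin extends holomorphically to $\DD^n$. Indeed, its Laurent series can contain no negative exponent.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $n=\dim Y$. We may assume that $n\geq1$.

\smallskip
\noindent\emph{Step 1. The divisor $\Delta$.}
Let $\widetilde X\to X$ be a resolution, with induced map $\widetilde f\colon\widetilde X\to Y$. Choose a smooth dense Zariski open set $U\subset Y$ over which $\widetilde f$ is smooth, each $X_y$ is primitive symplectic, and $\widetilde X_y\to X_y$ is a resolution. By \eqref{eq:forms}, after shrinking $U$ there are algebraic generators $\omega$ of $\widetilde f_*\Omega^{2m}_{\widetilde X/Y}|_U$ and $\eta$ of $\Omega^n_U$. The rational top form $\Theta=\omega\wedge\widetilde f^*\eta$ is regular on $\widetilde f^{-1}(U)$. We use $\Theta$ and $\eta$ to define the canonical divisors of all models of $X$ and $Y$, and we put
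$$\Delta=-\divi_X\Theta,\qquad L=0.$$
For $y\in U$, the form $\omega_y$ has no zero on the smooth locus of the normal variety $X_y$, so $\Delta$ is vertical. On a log resolution, the horizontal part of $-\Delta'=\divi\Theta$ is effective. It restricts to a canonical divisor of $F'$, which has $h^0=1$ by \eqref{eq:forms}. So $f\colon(X,\Delta)\to Y$ is an lc-trivial fibration.

Let $\Delta_1$ be another vertical choice, with $K_X+\Delta_1=f^*L_1+\frac1r\divi\varphi$. The divisor of $\varphi$ is vertical, so $\varphi$ comes from $Y$. After changing $L_1$ in its $\QQ$-linear equivalence class, we get $\Delta_1=\Delta+f^*L_1$. Passing from $\Delta$ to $\Delta_1$ then adds $\nu^*L_1$ to both $\nu^*L$ and $B_{Y'}$ on every model $\nu\colon Y'\to Y$, and leaves $M_{Y'}$ unchanged.

It remains to prove $b$-semi-ampleness. We replace $X$ by $\widetilde X$ and make further modifications over $Y\setminus U$. We may then assume that $X$ and $Y$ are smooth, $f$ is smooth over $U$, and $Y\setminus U$ is a simple normal crossing divisor. We will show that $\bM_Y$ descends to this $Y$ and that $M_Y$ is semi-ample.

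\smallskip
\noindent\emph{Step 2. The product.}
We apply \S\ref{subsec:periods} to the family over $U$. For $y\in U$, scale $\sigma$ so that $\sigma^m=\omega_y$, and set
$$h(y)=\int_{X_y}\omega_y\wedge\bar\omega_y,\qquad q_v(y)=Q(v,\sigma)^m\quad(v\in S_y).$$
The number $q_v(y)$ does not depend on the choice of $\sigma$, and it is holomorphic in $y$ when $v$ is a flat local section. By \eqref{eq:cone} and Lemma \ref{lemm:fujiki}, there are constants $c_1,c_2>0$, independent of $y$ and $v\in S_y$, such that
\begin{equation}\label{eq:q}
c_1\norm v_y^{2m}\,h(y)\le|q_v(y)|^2\le c_2\norm v_y^{2m}\,h(y).
\end{equation}
Fix an integer $k>\rank V$. The sum of $\norm v^{-mk}$ over the non-zero vectors of the lattice converges, so $\sum_{v\in S_y}|q_v|^{-k}$ converges locally uniformly on $U$. Therefore
$$\prod_{v\in S_y}\bigl(1-x\,q_v(y)^{-k}\bigr)=\sum_{j\ge0}\phi_j(y)\,x^j$$
is holomorphic on $U\times\CC$. It is single-valued because monodromy only permutes the factors. Expanding the product, we find
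\begin{equation}\label{eq:coeff}
\phi_0=1,\qquad|\phi_j|\le\frac1{j!}\Bigl(\sum_{v\in S_y}|q_v|^{-k}\Bigr)^j .
\end{equation}

\smallskip
\noindent\emph{Step 3. An invariant period.}
Fix any point $y_0\in Y$. Choose rational functions $z_1,\dots,z_n$ that identify a Euclidean neighborhood of $y_0$ with $\DD^n$, in such a way that $y_0=0$ and $(\DD^*)^n\subset U$. By the monodromy theorem \cite[Lemma 4.5]{Sch}, the eigenvalues of the monodromy of $V$ around each hyperplane $z_i=0$ are roots of unity. So for a suitable $N$, the pull-back of $V$ by
$$\pi\colon\DD^n\to\DD^n\subset Y,\qquad z_i=w_i^N,$$
has its monodromy over $(\DD^*)^n$ generated by commuting unipotent isometries.

These isometries fix some $v_0\in S_y$. To see this, let $I\subset V_{y,\QQ}$ be their common fixed space. If $I=V_{y,\QQ}$, take any integral vector of positive square. Otherwise $I^\perp$ is a non-zero invariant subspace, so by unipotence it contains a non-zero fixed integral vector. This vector lies in $I\cap I^\perp$, so it has square zero. In either case
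$$q=q_{v_0}$$
is a single-valued holomorphic function without zeros on $(\DD^*)^n$.

Let $G=\{w:0<|w_i|\le e^{-2\pi}\text{ for all }i\}$ and $\ell(w)=\prod_i(-\log|w_i|)$. For positive functions on $G$, write $A\approx B$ if $\ell^{-C}\le A/B\le\ell^C$ for some constant $C$. By Lemma \ref{lemm:schwarz} below, the normed lattice at any $w\in G$ is identified by parallel transport with one fixed normed lattice, up to a factor of at most $\ell(w)^8$ in the norms. Hence $\norm{v_0}_w\approx1$ and $\sum_{v\ne0}\norm v_w^{-mk}\approx1$. Now \eqref{eq:q} yields, on $G$,
\begin{equation}\label{eq:growth}
|q|^2\approx\pi^*h,\qquad R:=\sum_{v\in S_{\pi(w)}}|q/q_v|^k\le\ell^C .
\end{equation}

Over our chart, the poles of $\Theta$ lie above $z_1\cdots z_n=0$. Thus $(z_1\cdots z_n)^b\,\Theta$ is holomorphic there for $b\gg0$, and by Fubini's theorem $|z_1\cdots z_n|^{2b}h\,|\eta|^2$ is locally integrable. The zeros and poles of $\eta$ lie on the coordinate hyperplanes. So \eqref{eq:growth} shows that $q$ times a suitable monomial in $w$ is square integrable on $G$, hence holomorphic on $\DD^n$. Since $q$ has no zeros on $(\DD^*)^n$, there are $a_i\in\frac1N\ZZ$ with
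\begin{equation}\label{eq:monomial}
q=(\text{unit})\cdot\prod_iw_i^{Na_i},\qquad\text{and so}\qquad \pi^*h\approx\pi^*\prod_i|z_i|^{2a_i}.
\end{equation}

\smallskip
\noindent\emph{Step 4. The invariant period is a local equation of the moduli part.}
Let $\nu\colon Y'\to Y$ be a smooth projective birational model, and let $P\subset Y'$ be a prime divisor with $y_0\in\nu(P)$. Put $a=\sum_ia_i\ord_Pz_i$. Take $W$ and $s$ as in Lemma \ref{lemm:lct}, around a general point of $P$ whose image is close to $y_0$. On $W$, each $z_i$ is a unit times a power of $s$. By \eqref{eq:monomial}, $h$ agrees there with $|s|^{2a}$ up to powers of $-\log|s|$. By Fubini's theorem, the integral in Lemma \ref{lemm:lct} is a constant multiple of $\int_W|s|^{-2t}h\,|\eta|^2$. Therefore $t_P=a+\ord_P\eta+1$, and
$$\mult_PM_{Y'}=-\ord_P\eta-(1-t_P)=\sum_ia_i\ord_Pz_i .$$
For $Y'=Y$, this says that $M_Y=\sum_i a_i\divi z_i$ near $y_0$. In particular,
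\begin{equation}\label{eq:M}
\pi^*M_Y=\divi q\quad\text{near }w=0.
\end{equation}
For arbitrary $Y'$, it then says that $\mult_PM_{Y'}=\mult_P\nu^*M_Y$. As $y_0$ is arbitrary, $\bM_Y$ descends to $Y$.

\smallskip
\noindent\emph{Step 5. There are no base points.}
Put $\psi_j=q^{jk}\,\pi^*\phi_j$. By \eqref{eq:coeff} and \eqref{eq:growth},
$$|\psi_j|\le R^j/j!\le\ell^{Cj}/j!\quad\text{on }G.$$
So $\psi_j$ is square integrable on $G$ and extends holomorphically to $\DD^n$. On the torus $|w_1|=\dots=|w_n|=e^{-2\pi}$, the function $\ell^C$ is a constant $R_0$. The maximum principle gives $|\psi_j|\le R_0^j/j!$ on the closed polydisc $\overline G$, so $\sum_j\psi_j$ converges uniformly on $\overline G$. On $G$ we have
$$1+\sum_{j\ge1}\psi_j=\prod_{v}\bigl(1-(q/q_v)^k\bigr)=0,$$
because the factor with $v=v_0$ is zero. By continuity the left side vanishes at the origin as well. Hence $\psi_j(0)\ne0$ for some $j\ge1$.

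Since $\psi_j$ is bounded near $0$, \eqref{eq:monomial} shows that $\phi_j$ times a monomial in $z$ is bounded near $y_0$. This holds at every $y_0$, so each $\phi_j$ is meromorphic on $Y$, and therefore rational. For the $j\ge1$ with $\phi_j\not\equiv0$, set
$$D_j=M_Y+\tfrac1{jk}\divi\phi_j\sim_\QQ M_Y .$$
These divisors do not depend on $y_0$. By \eqref{eq:M}, $\pi^*D_j=\frac1{jk}\divi\psi_j$ near $0$. So all $D_j$ are effective near $y_0$, and at least one of them avoids $y_0$. As $y_0$ is arbitrary and $Y$ is compact, the $D_j$ are effective and finitely many of them have no common point. A sufficiently divisible multiple of $M_Y$ is therefore base point free.
\end{proof}

We still have to prove the estimate used in Step 3. It is a case of the distance decreasing property of period maps \cite{GS}. For $h^{2,0}=1$ it follows from Cauchy's inequality.

\begin{lemm}\label{lemm:schwarz}
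Consider a family as in \S\ref{subsec:periods} over $(\DD^*)^n$. Let $G$ and $\ell$ be as above, and let $w_*=(e^{-2\pi},\dots,e^{-2\pi})$. For each $w\in G$, parallel transport along a suitable path from $w_*$ to $w$ satisfies
$$\ell(w)^{-8}\norm v_{w_*}\le\norm v_w\le\ell(w)^8\norm v_{w_*}\qquad\text{for all real }v.$$
\end{lemm}

\begin{proof}
First take a family over $\DD$, with coordinate $t$, and a flat real class $v\ne0$. Choose a holomorphic generator $\sigma(t)$ of $H^{2,0}$ such that $\sigma_0=\sigma(0)$ has $Q(\sigma_0,\bar\sigma_0)=1$. Write
$$\sigma(t)=\alpha(t)\,\sigma_0+u(t)+\beta(t)\,\bar\sigma_0,\qquad u(t)\in V_0^{1,1}.$$
The relations $Q(\sigma,\sigma)=0$ and $Q(\sigma,\bar\sigma)>0$ give
$$2|\alpha\beta|=|Q(u,u)|\le\norm u_0^2<|\alpha|^2+|\beta|^2 .$$
Thus $|\alpha|\ne|\beta|$ everywhere, and so $|\alpha|>|\beta|$, since this holds at $t=0$. Dividing $\sigma$ by $\alpha$, we may assume that $\alpha=1$. Then $|\beta|<1$ and $\norm u_0^2<2$, so $\norm{\sigma(t)}_0<2$. The holomorphic function $g(t)=Q(v,\sigma(t))$ is therefore bounded by $2\norm v_0$, and Cauchy's inequality gives $|g'(0)|\le2\norm v_0$. As $u$ and $\beta$ vanish at $0$, we have $Q(\sigma,\bar\sigma)=1+O(|t|^2)$. So \eqref{eq:norm} becomes
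$$\norm v_t^2=4|g(t)|^2-Q(v,v)+O(|t|^2).$$
At $t=0$ we obtain $\bigl|d\norm v_t^2\bigr|\le32\norm v_0^2\,|dt|$, that is, $\bigl|d\log\norm v_t\bigr|\le16\,|dt|$. An automorphism of $\DD$ moves any point to $0$. Hence $\log\norm v_t$ is $8$-Lipschitz for the Poincar\'e metric $2|dt|/(1-|t|^2)$, which is $|d\tau|/\operatorname{Im}\tau$ on the upper half-plane.

Now pass to the universal cover $w_i=\exp(2\pi\sqrt{-1}\,\tau_i)$ of $(\DD^*)^n$. Lift $w_*$ to $(\sqrt{-1},\dots,\sqrt{-1})$, and lift $w$ to the point with $0\le\operatorname{Re}\tau_i<1$. Then $\operatorname{Im}\tau_i\ge1$, and the distance from $\sqrt{-1}$ to $\tau_i$ is at most
$$1+\log\operatorname{Im}\tau_i\le\log(-\log|w_i|).$$
Moving one coordinate at a time, we change $\log\norm v$ by at most $8\log\ell(w)$.
\end{proof}

\end{document}
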